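\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathcal F}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{On factorizations of linearizations of curve-flat Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Lipschitz map $f$ on a proper metric space is curve-flat if and only if its linearization $\widehat f$ factors through a subspace of $(\sum_n\ell_\infty^n)_{\ell_1}$. Such a subspace has both the Schur property and the Radon-Nikod\'ym property. We also construct a curve-flat real function on a complete separable metric space whose linearization factors through no Banach space with either property. This answers a question of Flores, Jung, Lancien, Petitjean, Proch\'azka and Quilis.
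\end{abstract}

\maketitle

\section{Introduction}

Every pointed metric space $M$ generates a Banach space $\F(M)$, its Lipschitz-free space, and every Lipschitz map $f:M\to N$ with $f(0)=0$ induces an operator $\widehat f:\F(M)\to\F(N)$. For complete $M$, Aliaga, Gartland, Petitjean and Proch\'azka \cite{AGPP} proved that the Schur property and the Radon-Nikod\'ym property (RNP) of $\F(M)$ are both equivalent to $M$ being purely 1-unrectifiable (p-1-u). Flores, Jung, Lancien, Petitjean, Proch\'azka and Quilis \cite[Theorem 1.1]{FJLPPQ} obtained the counterpart for maps: \emph{when $M$ is complete, the following conditions are equivalent.}
\begin{itemize}
\item[(i)] $f$ is curve-flat.
\item[(ii)] $\widehat f$ is a Radon-Nikod\'ym (RN) operator.
\item[(iii)] $\widehat f$ is a Dunford-Pettis (DP) operator.
\item[(iv)] $\widehat f$ fixes no copy of $L_1$.
\end{itemize}

They asked whether these conditions force $\widehat f$ to factor through a Schur space, and whether they force it to factor through a space with the RNP \cite[Question 1]{FJLPPQ}. Neither follows from operator theory alone, since Ghoussoub and Johnson \cite{GJ} found an operator between Banach lattices which is DP and RN and has no such factorization. One also cannot in general factor $f$ itself through a complete p-1-u space, even when $M$ is compact \cite[Example 6.8]{FJLPPQ}.

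Positive answers are given in \cite[Section 6]{FJLPPQ} for uniformly locally flat maps on proper spaces, for proper countably 1-rectifiable spaces, for compact spaces whose curve-flat quotient is p-1-u, and for the space in the example just quoted. Kaasik and Quilis \cite{KQ} have since shown that a compact space may need an arbitrarily large countable ordinal number of curve-flat quotients to become p-1-u. We know of no further progress on the question.

Our first result adds factorization to the list (i)--(iv). Put
\[
E=\Big(\sum_{n\ge1}\ell_\infty^n\Big)_{\ell_1}.
\]
This is a separable dual with the Schur property, so all its closed subspaces have the Schur property and the RNP. Recall that a metric space is \emph{proper} if its closed balls are compact.

\begin{thm}\label{t:positive}
Let $M,N$ be pointed metric spaces, with $M$ complete, and let $f\in\Lip_0(M,N)$. Conditions (i)--(iv) are equivalent to:
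\begin{itemize}
\item[(v)] For every subset $P\ni0$ of $M$ which is a proper metric space, the linearization of $f|_P$ factors through a closed subspace of $E$.
\end{itemize}
If $M$ is proper, they are also equivalent to each of the following:
\begin{itemize}
\item[(vi)] $\widehat f$ factors through a closed subspace of $E$.
\item[(vii)] $\widehat f$ factors through a space with the Schur property.
\item[(viii)] $\widehat f$ factors through a space with the RNP.
\end{itemize}
In that case the subspace in (vi) and the first factor can be chosen to depend only on $M$.
\end{thm}

Our second result shows that none of (vi), (vii), (viii) can be added to the list for all complete spaces.

\begin{thm}\label{t:negative}
There exist a complete separable metric space $M$ and a curve-flat $f\in\Lip_0(M)$ with the following property. If $\widehat f=vu$, where $u:\F(M)\to Z$ is DP or RN and $v:Z\to\F(\R)$ is bounded, then $Z$ contains a complemented copy of $L_1$ on which $v$ is an isomorphism.

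In particular, $\widehat f$ is DP and RN, but it factors through no Schur space and through no space with the RNP.
\end{thm}

Thus both parts of \cite[Question 1]{FJLPPQ} have a positive answer for proper spaces and a negative answer in general.

Theorem~\ref{t:positive} is proved in Section~\ref{s:positive}. As in \cite{FJLPPQ}, the geometric input is a lemma of Bate \cite{Bate}. We combine it with a separation of scales of the kind Kalton \cite{Kalton04} used to embed little Lipschitz spaces into $c_0$.

Theorem~\ref{t:negative} is proved in Section~\ref{s:negative}. The example in \cite{GJ} served as a model for the phenomenon, although we do not use it. Our averages over products of loops are modelled on the lifting construction of Godefroy and Kalton \cite{GK}. Applying Ramsey's theorem to sums of summing vectors is an idea familiar from Kalton's interlaced graphs \cite{Kalton07}.

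\section{Preliminaries}

Banach spaces are real, $\lambda$ is Lebesgue measure, $L_1=L_1([0,1])$ and $\T=\R/2\pi\Z$. For $\LL\subset\N$, we write $[\LL]^m$ for the family of its $m$-element subsets. The notation $A<B$ means $\max A<\min B$.

\subsection{Lipschitz-free spaces}

We follow the notation of \cite{FJLPPQ}. In particular, $\delta:M\to\F(M)$ is the canonical isometry and $\F(M)^*=\Lip_0(M)$, with norm $\|\cdot\|_L$. A compactly supported probability measure $\mu$ on $M$ is identified with the Bochner integral $\int\delta\,d\mu\in\F(M)$.

We identify $\F(\R)$ with $L_1(\R)$ by sending $\delta(t)-\delta(s)$ to $1_{[s,t]}$ for $s<t$. Likewise, a $C$-Lipschitz map $\Gamma:[0,1]\to M$ defines an operator $L_1\to\F(M)$ of norm at most $C$, which sends $1_{[s,t]}$ to $\delta(\Gamma(t))-\delta(\Gamma(s))$.

We need Kalton's decomposition \cite[Section 4]{Kalton04}, in the form of \cite[Section 2.2]{AP} recalled in \cite[Section 6.4]{FJLPPQ}. There are operators $W_n:\F(M)\to\F(B(0,2^{n+1}))$, $n\in\Z$, such that
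\begin{equation}\label{e:kalton}
\gamma=\sum_nW_n\gamma\quad\text{and}\quad\sum_n\|W_n\gamma\|\le45\|\gamma\|\qquad(\gamma\in\F(M)).
\end{equation}

\subsection{Preliminaries on operators}

An operator is DP if it sends weakly null sequences to norm null sequences. Our only direct use of RN operators is through the following fact.

\begin{lemma}\label{l:ccp}
If $u:X\to Z$ is DP or RN, then $uS$ is DP for every operator $S:L_1\to X$.
\end{lemma}

Indeed, both classes are operator ideals, an RN operator on $L_1$ is representable \cite[Lemma 5.4]{FJLPPQ}, and representable operators are DP \cite[Lemma III.2.11]{DU}.

\subsection{Preliminaries on curve-flat functions}

A Lipschitz map $f:M\to N$ is \emph{curve-flat} if $\mathcal H^1(f(\gamma(K)))=0$ for every compact $K\subset\R$ and every Lipschitz $\gamma:K\to M$. See \cite[Proposition 2.1]{FJLPPQ} for equivalent definitions. The curve-flat elements of $\Lip_0(M)$ form a subspace $\CF_0(M)$.

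By Kirchheim's lemma (\cite{Kirchheim}, see \cite[Lemma 1.11]{AGPP}), if $\mathcal H^1(f(\gamma(K)))>0$, then $f\circ\gamma$ is bi-Lipschitz on some compact set of positive measure. Composing with the inverse map gives the next statement.

\begin{lemma}\label{l:section}
If $f\in\Lip_0(M)$ is not curve-flat, there are a compact set $K\subset\R$ with $\lambda(K)>0$ and a Lipschitz map $\gamma:K\to M$ such that $f(\gamma(s))=s$ on $K$.
\end{lemma}

A function $h$ is \emph{$\tau$-flat at radius $\theta$} if $|h(x)-h(y)|\le\tau d(x,y)$ whenever $d(x,y)\le\theta$. The following consequence of \cite[Lemma 3.4]{Bate} is established in the proof of \cite[Lemma 3.4]{FJLPPQ}.

\begin{lemma}\label{l:bate}
Let $K$ be a compact pointed metric space, $g\in B_{\CF_0(K)}$ and $\tau,\eta>0$. There is $h\in B_{\Lip_0(K)}$ which is $\tau$-flat at some positive radius and satisfies $\|g-h\|_\infty<\eta$.
\end{lemma}

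\section{Factorization over proper spaces}\label{s:positive}

In this section we prove Theorem~\ref{t:positive}. We construct a single operator into $E$ which dominates all curve-flat functions, first on compact spaces and then on proper ones. Note that every countable $\ell_1$-sum of spaces $\ell_\infty^k$ embeds isometrically into $E$.

\subsection{The compact case}

\begin{prop}\label{p:compact}
If $K$ is compact, there is an operator $u:\F(K)\to E$ such that
\[
\sup_{g\in B_{\CF_0(K)}}|\langle g,\gamma\rangle|\le\|u\gamma\|\le5\|\gamma\|\qquad(\gamma\in\F(K)).
\]
\end{prop}

\begin{proof}
We may assume that $\theta_0=\operatorname{diam}K$ is positive. Put $\tau_n=2^{-n-3}$ for $n\ge0$, and $\mathcal N_0=\{0\}$. Given $\theta_{n-1}$, put $\eta_n=\tau_n\theta_{n-1}$. The set $B_{\CF_0(K)}$ is totally bounded in the uniform norm. So Lemma~\ref{l:bate} gives a finite set $\mathcal N_n\subset B_{\Lip_0(K)}$ and a number $0<\theta_n\le\theta_{n-1}/2$ such that:
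\begin{itemize}
\item every $g\in B_{\CF_0(K)}$ is uniformly within $\eta_n$ of an element of $\mathcal N_n$;
\item every element of $\mathcal N_n$ is $\tau_n$-flat at radius $\theta_n$.
\end{itemize}
Let $\mathcal D_1=\mathcal N_1$ and, for $n\ge2$,
\[
\mathcal D_n=\{g-g':\ g\in\mathcal N_n,\ g'\in\mathcal N_{n-1},\ \|g-g'\|_\infty\le2\eta_{n-1}\}.
\]

Take any $h_n\in\mathcal D_n$, $n\geq1$, and any $x\ne y$ in $K$. Let $k\ge1$ satisfy $\theta_k<d(x,y)\le\theta_{k-1}$. Then
\[
\frac{|h_n(x)-h_n(y)|}{d(x,y)}\le
\begin{cases}
\tau_n+\tau_{n-1}&\text{if }n\le k-1,\\
2&\text{if }n\in\{k,k+1\},\\
4\eta_{n-1}/\theta_{n-2}=4\tau_{n-1}&\text{if }n\ge k+2.
\end{cases}
\]
These bounds add up to at most $4+4\sum_{n\ge0}\tau_n=5$. Hence every finite sum $\sum_n\pm h_n$ has Lipschitz norm at most $5$. It follows that
\[
u\gamma=\big((\langle h,\gamma\rangle)_{h\in\mathcal D_n}\big)_{n\ge1}\in\Big(\sum_n\ell_\infty(\mathcal D_n)\Big)_{\ell_1}\subset E
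\]
defines an operator of norm at most $5$.

Given $g\in B_{\CF_0(K)}$, put $g_0=0$ and choose $g_n\in\mathcal N_n$ with $\|g-g_n\|_\infty\le\eta_n$. Then $g_n-g_{n-1}\in\mathcal D_n$, and $g_n\to g$ in the weak$^*$ topology. Therefore
\[
|\langle g,\gamma\rangle|\le\sum_n|\langle g_n-g_{n-1},\gamma\rangle|\le\|u\gamma\|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:positive}}

\begin{proof}[Proof of Theorem~\ref{t:positive}]
Suppose first that $M$ is proper. Apply Proposition~\ref{p:compact} to each ball $B(0,2^{n+1})$, $n\in\Z$, to get operators $u_n$. By \eqref{e:kalton}, the formula $u\gamma=(u_nW_n\gamma)_{n\in\Z}$ defines an operator of norm at most $225$ into $\ell_1(\Z;E)$, which we regard as a subspace of $E$. Restrictions of curve-flat functions are curve-flat, so for $g\in B_{\CF_0(M)}$ we have
\[
|\langle g,\gamma\rangle|\le\sum_n|\langle g,W_n\gamma\rangle|\le\|u\gamma\|.
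\]
Let $Z$ be the closure of the range of $u$.

If $f:M\to N$ is curve-flat, so is $g\circ f$ for every $g\in\Lip_0(N)$. Thus $\|\widehat f\gamma\|\le\|f\|_L\|u\gamma\|$, and $u\gamma\mapsto\widehat f\gamma$ extends to an operator $Z\to\F(N)$. This proves (i)$\Rightarrow$(vi), with $Z$ and $u$ depending only on $M$. Clearly (vi) implies (vii) and (viii), and these imply (iii) and (ii) respectively.

For general complete $M$, the case just treated gives (i)$\Rightarrow$(v). If (v) holds, the linearization of $f|_K$ is DP for each compact $K\ni0$, so $f|_K$ is curve-flat. Since Lipschitz images of compact sets are compact, $f$ is curve-flat.
\end{proof}

\section{A curve-flat function whose linearization does not factor}\label{s:negative}

This section proves Theorem~\ref{t:negative}. The first two subsections define $M$ and $f$, prove that $f$ is curve-flat, and exhibit Lipschitz curves in its level sets. We then fix a factorization $\widehat f=vu$. Using those curves, we show that certain elements of $\F(M)$, called edges, are mapped by $u$ close to positive combinations of much shorter edges. Iterating this subdivision produces the copy of $L_1$.

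\subsection{The space and the function}

Let $G$ be the vector space of pairs $p=(x,z)$, where $x=(x_i)_{i\ge1}$ is an eventually constant real sequence and $z=(z_{ji})_{j,i\ge1}$ is a finitely supported real array with $z_{ji}=0$ for $i<j$. Denote the $j$-th row of $z$ by $z_j$. We identify $x$ with $(x,0)$. Put
\[
f(p)=\lim_ix_i,\qquad
|p|=\sup_i\max\big\{|x_i|,(2^{-i}|x_i|)^{1/2}\big\}+\sum_j2^{-j}\|z_j\|_\infty.
\]
We will often use that
\begin{equation}\label{e:tail}
|(x,0)|\le\max\{\|x\|_\infty,2^{-n}\}\quad\text{if }x_i=0\text{ for all }i<n.
\end{equation}

Let $M_0=\{(x,z)\in G:\sum_j|z_{ji}|\le1\text{ for all }i\}$. Let $r_j(t)=(-1)^{\lfloor4^jt\rfloor}$. For $p=(x,z)\in M_0$ define $\xi(p)\in c_{00}$ by
\begin{equation}\label{e:xi}
\xi_i(p)=\sum_{j\le i}r_j(f(p))\,z_{ji}.
\end{equation}
Thus $\|\xi(p)\|_\infty\le1$. We allow two kinds of steps in $M_0$:
\begin{itemize}
\item a \emph{jump} from any $p$ to any $p'$, at cost $|p-p'|$;
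\item a \emph{slide} from $p=(x,z)$ to $(x+s\,\xi(p),z)$, where $s\in\R$, at cost $|s|$.
\end{itemize}
A slide changes neither $f$ nor $\xi$, so it can be reversed at the same cost. Let $d(p,p')$ be the infimum of the total costs of finite chains of steps from $p$ to $p'$. Then
\begin{equation}\label{e:d}
\|x-x'\|_\infty+\sum_j2^{-j}\|z_j-z_j'\|_\infty\le d(p,p')\le|p-p'|.
\end{equation}
So $d$ is a metric. It induces the usual topology on the intersection of $M_0$ with any finite-dimensional subspace of $G$, and $M_0$ is separable.

Let $M$ be the completion of $(M_0,d)$, with base point $0$. By \eqref{e:d}, the coordinates extend to a 1-Lipschitz map $x:M\to c$ and to $2^j$-Lipschitz maps $z_j:M\to c_0$. The function $f=\lim_ix_i$ is 1-Lipschitz on $M$. Formula \eqref{e:xi} defines each $\xi_i$ on $M$, and $\xi_i$ is continuous at $p$ whenever $f(p)$ is not a dyadic rational.

\begin{prop}\label{p:flat}
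The function $f:M\to\R$ is curve-flat.
\end{prop}

\begin{proof}
We begin with a local estimate. Let $p\in M$ with $f(p)$ not dyadic, let $g\in c_{00}$ and let $\kappa>0$. We claim that $\langle g,x\rangle$ is $(|\langle g,\xi(p)\rangle|+\kappa)$-Lipschitz near $p$.

Choose $\rho>0$ such that $3\rho\sum_i2^i|g_i|\le\kappa$ and $|\langle g,\xi\rangle|\le|\langle g,\xi(p)\rangle|+\kappa$ on $B(p,4\rho)$. Almost optimal chains between points of $M_0\cap B(p,\rho)$ cost less than $3\rho$ and stay in $B(p,4\rho)$. A jump of cost $s$ changes $x_i$ by at most $2^is^2$. So a jump in such a chain changes $\langle g,x\rangle$ by at most $\kappa s$. A slide of cost $s$ in such a chain changes it by at most $(|\langle g,\xi(p)\rangle|+\kappa)s$. The claim follows by summation and density.

Suppose that $f$ is not curve-flat. Take $K$ and $\gamma$ from Lemma~\ref{l:section}, and let $C$ be the Lipschitz constant of $\gamma$. Extend $x\circ\gamma$ and $z_j\circ\gamma$ affinely across the gaps of $K$, to maps $\tilde x$ and $\tilde z_j$ on $J=[\min K,\max K]$. Put
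\[
\tilde\xi_i(s)=\sum_{j\le i}r_j(s)\tilde z_{ji}(s).
\]
Then $|\tilde\xi_i|\le1$ on $J$, and $\tilde\xi_i=\xi_i\circ\gamma$ on $K$.

Almost every $s\in K$ is not dyadic, is not isolated in $K$, and is a point of differentiability of all the $\tilde x_i$. At such a point the claim gives
\[
\Big|\sum_ig_i\tilde x_i'(s)\Big|\le C\Big|\sum_ig_i\tilde\xi_i(s)\Big|\qquad(g\in c_{00}).
\]
Hence $\tilde x_i'(s)=\varphi(s)\tilde\xi_i(s)$ for all $i$, with $|\varphi(s)|\le C$. We can take $\varphi$ measurable: let it be $\tilde x_i'/\tilde\xi_i$ for the first $i$ with $\tilde\xi_i\neq0$, and $0$ if there is no such $i$.

The functions $\tilde x_i$ are $C$-Lipschitz and converge pointwise to the identity of $J$. So $\tilde x_i'\to1$ weak$^*$ in $L_\infty(J)$.

On the other hand, $r_j$ has a primitive bounded by $4^{-j}$, and $\tilde z_{ji}$ is $2^jC$-Lipschitz. For every interval $I\subset J$, integration by parts gives
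\[
\Big|\int_Ir_j\tilde z_{ji}\,d\lambda\Big|\le4^{-j}\big(2+2^jC\lambda(J)\big).
\]
This bound is summable in $j$ and independent of $i$. For fixed $j$ the integral tends to $0$ as $i\to\infty$, because $\tilde z_j$ takes values in $c_0$. Therefore $\tilde\xi_i\to0$ weak$^*$ in $L_\infty(J)$. We obtain the contradiction
\[
\lambda(K)=\lim_i\int_K\tilde x_i'\,d\lambda=\lim_i\int_K\varphi\,\tilde\xi_i\,d\lambda=0.\qedhere
\]
\end{proof}

\subsection{Loops and states}

Let $\chi_n\in G$ be the indicator sequence of $\{i:i\ge n\}$. For $\tau\ge0$, let $\Delta_n(\tau)$ be the set of finite sums $\sum_{i\ge n}c_i\chi_i$ with $c_i\ge0$ and $\sum_ic_i=\tau$. For $A\in[\N]^m$ put
\[
\sigma_A=\frac1m\sum_{n\in A}\chi_n.
\]

Let $a>0$, and let $A<B$ have the same cardinality. The sequence $w=\sigma_A-\sigma_B$ takes values in $[0,1]$ and is supported in $[\min A,\max B)$. The \emph{loop} $R_{a,A,B}:\T\to G$ sends $\phi$ to the pair $(x,z)$, where
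\[
x=\frac a2(\sigma_A+\sigma_B)+\frac a2(\sin\phi)\,w,\qquad z_{\min A}=(\cos\phi)\,w,
\]
and the other rows of $z$ vanish. Its first component always lies on the segment between $a\sigma_A$ and $a\sigma_B$, and
\[
R_{a,A,B}(\pi/2)=a\sigma_A,\qquad R_{a,A,B}(-\pi/2)=a\sigma_B.
\]
Let $U_{a,A,B}$ be the image of the Haar probability of $\T$ under this loop.

\begin{definition}
A \emph{state} consists of a point $y\in\Delta_1(\tau)$, for some $\tau\ge0$, and of $k\ge0$ loops $R_i=R_{a_i,A_i,B_i}$ such that
\[
B_i<A_{i+1}\quad\text{and}\quad2^{-j_i}\le2^{-i}a_i,\quad\text{where }j_i=\min A_i.
\]
Its \emph{parametrization} is $P(\phi)=y+\sum_iR_i(\phi_i)$, $\phi\in\T^k$. Its \emph{level} is the constant value $\tau+\sum_ia_i$ of $f\circ P$.
\end{definition}

The sequences $w_i=\sigma_{A_i}-\sigma_{B_i}$ have disjoint supports, so $P$ takes values in $M_0$. We use the same letter $\mu$ for a state, for the law of $P$ under Haar measure, and for the corresponding element of $\F(M)$.

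Convolution is taken in $G$, and $\mu*y$ denotes the translate of $\mu$ by $y$. If $\mu$ is a state and $y\in\Delta_1(\tau)$, then $\mu*y$ is a state. Appending a loop gives a state $\mu*U_{a,A,B}$ as soon as $\min A$ is large enough in terms of $\mu$ and $a$.

Suppose that $Y,Y'$ are bounded random vectors in a finite-dimensional subspace of $G$, with laws $\nu,\nu'$. If $\mu*\nu$ and $\mu*\nu'$ are carried by $M_0$, then \eqref{e:d} gives
\begin{equation}\label{e:coupling}
\|\mu*\nu-\mu*\nu'\|\le\E|Y-Y'|.
\end{equation}

The slides allow all the loops of a state to be run simultaneously at bounded speed.

\begin{lemma}\label{l:curves}
Let $P$ parametrize a state of level $t$. For $\phi\in\T^k$ and $s\in\R$ put $\phi_i^s=\phi_i+2r_{j_i}(t)s/a_i$. Then $s\mapsto P(\phi^s)$ is $4$-Lipschitz.
\end{lemma}

\begin{proof}
Write $P(\phi^s)=(x(s),z(s))$. Then
\[
x'(s)=\sum_ir_{j_i}(t)\cos(\phi_i^s)\,w_i=\xi(P(\phi^s)).
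\]
Let $0<h\le\min_ia_i$. Slide from $P(\phi^s)$ to $(x(s)+hx'(s),z(s))$ at cost $h$, and then jump to $P(\phi^{s+h})$.

By Taylor's formula, the jump changes a coordinate $x_n$ with $n\in\operatorname{supp}w_i$ by at most $h^2/a_i$. It leaves the other coordinates of $x$ unchanged. For such $n$ we have $2^{-n}\le a_i$, so the first term in the cost of the jump is at most $h$. The second term is at most $\sum_i2^{-j_i}\cdot2h/a_i\le2h$. Thus $d(P(\phi^s),P(\phi^{s+h}))\le4h$, and the triangle inequality gives the same bound for all $h>0$.
\end{proof}

\subsection{Edges}

From now on, $u:\F(M)\to Z$ is a DP or RN operator with $\|u\|\le1$. In this subsection and the next we also fix $0<\eps<1$.

\begin{definition}
Let $\mu$ be a state and $0<a\le\eps$. The pair $(\mu,a)$ is \emph{good} if there are an integer $m\ge1/\eps$ and an infinite set $\LL\subset\N$ such that
\begin{equation}\label{e:good}
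\|u(\mu*a\sigma_A-\mu*a\sigma_B)\|\le\eps a\quad\text{for all }A<B\text{ in }[\LL]^m.
\end{equation}
For such $m$ and $\LL$, and for any $A\in[\LL]^m$ with $2^{-\min A}\le a$, we call
\[
e=\mu*a\sigma_A-\mu
\]
an \emph{$\eps$-edge} of length $a$.
\end{definition}

By \eqref{e:tail} and \eqref{e:coupling}, such an edge satisfies $\|e\|\le a$. Moreover $\widehat fe=1_{[t,t+a]}$, where $t$ is the level of $\mu$.

Let $\mathcal C_\eps$ be the cone of finite nonnegative combinations of $\eps$-edges, including $0$. The function $D(\gamma)=\dist(\gamma,\mathcal C_\eps)$ on $\F(M)$ is sublinear, and $D(\gamma)\le\|\gamma\|$. For a state $\mu$ and $0<a\le\eps$ define
\[
\beta(\mu,a)=\sup_n\ \inf_\nu\ \frac1aD(\mu*\nu-\mu),
\]
where $\nu$ ranges over the finitely supported probabilities on $\Delta_n(a)$. The infimum increases with $n$, and $0\le\beta\le1$ by \eqref{e:tail}. Finally, for $T>0$ and $n\in\N$, put
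\[
b(\mu,T,n)=\sup\{\beta(\mu*y,a):\ 0<a\le\eps,\ \tau\ge0,\ \tau+a\le T,\ y\in\Delta_n(\tau)\}.
\]

Our aim is to prove that $\beta$ vanishes identically. The next lemma allows us to prescribe the endpoint in the definition of $\beta$, up to a choice of indices.

\begin{lemma}\label{l:slots}
Let $\mu$ be a state, $T>0$, $n\in\N$, and let $\LL\subset\N$ be infinite. Let $Q$ be a finite set of vectors $q\in[0,\infty)^r$ with $\sum_kq_k=T$. There are $n_1<\dots<n_r$ in $\LL$, with $n_1\ge n$, such that
\[
D\Big(\mu*\Big(\sum_kq_k\chi_{n_k}\Big)-\mu\Big)\le b(\mu,T,n)\,T+2\|q\|_\infty\qquad(q\in Q).
\]
\end{lemma}

\begin{proof}
Put $b=b(\mu,T,n)$ and $\kappa=\min_{q\in Q}\|q\|_\infty$. Choose $n_1\ge n$ in $\LL$ with $2^{-n_1}\le\kappa$. For each $q\in Q$ we construct finitely valued random vectors $Y_0^q=0,Y_1^q,\dots,Y_r^q$, with laws $\nu_k^q$.

Suppose that $n_k$ and all the $Y_{k-1}^q$ are given. Cut $q_k$ into finitely many pieces of length at most $\eps$, and treat them one after another. For a piece of length $a$, and for each value $y$ of the vector constructed so far, we have $\beta(\mu*y,a)\le b$. So there is a finitely supported probability $\nu_y$ on $\Delta_{n_k}(a)$ with
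\[
D(\mu*y*\nu_y-\mu*y)\le(b+\kappa/T)a.
\]
Add to the vector an increment with conditional law $\nu_y$. When all pieces are used, we have $Y_k^q$ with $Y_k^q-Y_{k-1}^q\in\Delta_{n_k}(q_k)$. By sublinearity,
\[
D(\mu*\nu_k^q-\mu*\nu_{k-1}^q)\le(b+\kappa/T)q_k.
\]
Now choose $n_{k+1}\in\LL$ larger than $n_k$ and than every index $i$ such that $\chi_i$ has been used so far, for any $q$.

At the end, $D(\mu*\nu_r^q-\mu)\le bT+\kappa$. Put $y^q=\sum_kq_k\chi_{n_k}$. For $n_k\le i<n_{k+1}$, the $i$-th coordinates of $Y_r^q$ and $y^q$ both lie between $q_1+\dots+q_{k-1}$ and $q_1+\dots+q_k$. They vanish for $i<n_1$ and equal $T$ for $i\ge n_{r+1}$. Hence $|Y_r^q-y^q|\le\|q\|_\infty$ by \eqref{e:tail}, and \eqref{e:coupling} finishes the proof.
\end{proof}

\subsection{The function $\beta$ vanishes}

Put $\eta=\eps/12$. We first show that if $\beta>\alpha$ somewhere, then this inequality persists after appending a loop whose two ends are separated by $u$.

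\begin{lemma}\label{l:step}
Let $\mu$ be a state, $0<T\le\eps$ and $n\in\N$. Suppose that $\beta(\mu,T)>\alpha>0$. Then there are $\tau\ge0$ and $a>0$ with $\tau+(1+\eta)a\le T$, a point $y\in\Delta_n(\tau)$, and sets $A<B$ of equal cardinality with $\min A\ge n$, with the following properties. Writing $\mu'=\mu*y$, appending the loop $R_{a,A,B}$ to $\mu'$ gives a state, and
\begin{itemize}
\item[(a)] $\|u(\mu'*a\sigma_A-\mu'*a\sigma_B)\|>\eps a$;
\item[(b)] $\beta(\mu'*U_{a,A,B},\eta a)>\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $b=b(\mu,T,n)$, so that $\alpha<b\le1$, and put $\kappa=\eta(b-\alpha)/2$. Fix an integer $m\ge\max\{1/\eps,7/\kappa\}$. Since $(1+\eta)b=b+\eta\alpha+2\kappa$, the definition of $b$ gives $\tau$, $a$ and $y$ as in the statement with
\[
(1+\eta)\,\beta(\mu',(1+\eta)a)>b+\eta\alpha+\kappa.
\]
Thus, if $n'\ge n$ is large enough, every finitely supported probability $\nu$ on $\Delta_{n'}((1+\eta)a)$ satisfies
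\begin{equation}\label{e:lower}
D(\mu'*\nu-\mu')>(b+\eta\alpha+\kappa)a.
\end{equation}
We also take $n'$ so large that $2^{-n'}\le a/m$ and that any loop $R_{a,A,B}$ with $\min A\ge n'$ can be appended to $\mu'$.

We claim that $(\mu',a)$ is not good. Otherwise there is an edge $\mu'*a\sigma_A-\mu'$ with $\min A\ge n'$. Since $\beta(\mu'*a\sigma_A,\eta a)\le b$, there is a finitely supported probability $\nu_1$ on $\Delta_{n'}(\eta a)$ such that
\[
D(\mu'*a\sigma_A*\nu_1-\mu')\le(\eta b+\kappa)a.
\]
This contradicts \eqref{e:lower}.

By the claim and Ramsey's theorem for $2m$-element sets, there is an infinite set $\LL\subset\N$ such that (a) holds for all $A<B$ in $[\LL]^m$. Apply Lemma~\ref{l:slots} to $\mu'$, $a$, $n'$ and $\LL$, with $r=2m$ and the vectors
\[
\frac am\big(\underbrace{\theta,\dots,\theta}_{m},\underbrace{1-\theta,\dots,1-\theta}_{m}\big),\qquad\theta\in\{0,1/m,\dots,1\}.
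\]
As $b(\mu',a,n')\le b$, we obtain $A<B$ in $[\LL]^m$ with $\min A\ge n'$ such that the points $y_\theta=\theta a\sigma_A+(1-\theta)a\sigma_B$ satisfy
\[
D(\mu'*y_\theta-\mu')\le ba+2a/m.
\]

It remains to check (b) for this pair. Put $U=U_{a,A,B}$. By \eqref{e:tail} and the choice of $n'$, each point of the loop differs from some $y_\theta$ by at most $2a/m$ in $|\cdot|$. Rounding to such points gives a probability $\nu_0$ on the set of the $y_\theta$ with
\[
\|\mu'*U-\mu'*\nu_0\|\le2a/m\quad\text{and}\quad D(\mu'*\nu_0-\mu')\le ba+2a/m.
\]
If (b) failed, there would be a finitely supported probability $\nu_1$ on $\Delta_{n'}(\eta a)$ with
\[
D(\mu'*U*\nu_1-\mu'*U)\le\eta\alpha a+a/m.
\]
By \eqref{e:coupling} we also have $\|\mu'*\nu_0*\nu_1-\mu'*U*\nu_1\|\le2a/m$. Adding these four estimates gives
\[
D(\mu'*\nu_0*\nu_1-\mu')\le(b+\eta\alpha+7/m)a.
\]
This contradicts \eqref{e:lower} for $\nu=\nu_0*\nu_1$.
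\end{proof}

The hypothesis that $u$ is DP or RN is used only in the next proof.

\begin{prop}\label{p:zero}
We have $\beta(\mu,T)=0$ for every state $\mu$ and every $0<T\le\eps$.
\end{prop}

\begin{proof}
Suppose that $\beta(\mu,T)>\alpha>0$. Let $k_0$ be the number of loops of $\mu$, and put $\mu_{k_0}=\mu$ and $T_{k_0}=T$. For $k>k_0$, apply Lemma~\ref{l:step} to $\mu_{k-1}$, $T_{k-1}$ and $n_k$, where the integers $n_k$ are increasing and $2^{-n_k}\le T_{k-1}$. This gives $\tau_k,a_k,y_k,A_k,B_k$, and we continue with
\[
\mu_k'=\mu_{k-1}*y_k,\qquad\mu_k=\mu_k'*U_{a_k,A_k,B_k},\qquad T_k=\eta a_k.
\]
Since $\tau_k+a_k+T_k\le T_{k-1}$, we have $a_k\to0$ and
\[
h_k:=\sum_{i>k}(\tau_i+a_i)\le T_k.
\]

Regard the parametrization $P_k$ of $\mu_k$ as a function on $\T^\N$, equipped with Haar measure. For $k'>k$, the first component of $P_{k'}-P_k$ lies in $\Delta_{n_{k+1}}(\tau)$ for some $\tau\le T_k$. The rows of its second component have norm at most $1$, and those of index less than $n_{k+1}$ vanish. Hence $|P_{k'}-P_k|\le3T_k$. So $(P_k)$ converges uniformly to a continuous map $P:\T^\N\to M$, and $d(P,P_k)\le3\eta a_k$.

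For $k>k_0$, let $\Lambda_k^\pm\in\F(M)$ be the average of $\delta(P(\phi))$ over all angles except the $k$-th, which is fixed at $\pm\pi/2$. The corresponding averages for $P_k$ are $\mu_k'*a_k\sigma_{A_k}$ and $\mu_k'*a_k\sigma_{B_k}$. By Lemma~\ref{l:step}(a),
\begin{equation}\label{e:faces}
\|u(\Lambda_k^+-\Lambda_k^-)\|>\eps a_k-6\eta a_k=\eps a_k/2.
\end{equation}

The states $\mu_k*h_k\chi_{n_{k+1}}$ all have the same level $t$, and their parametrizations also converge uniformly to $P$. Put $\phi_i^s=\phi_i+2r_{j_i}(t)s/a_i$ for every $i\geq1$. By Lemma~\ref{l:curves}, the curve $s\mapsto P(\phi^s)$ is $4$-Lipschitz for every $\phi\in\T^\N$. Let $S_\phi:L_1\to\F(M)$ be the operator defined by its restriction to $[0,1]$.

Fix a large $k$. The angle $\phi_k^s$ has period $\pi a_k$ in $s$. Let $s_0\in[0,\pi a_k)$ be the time at which it equals $-\pi/2$, and put $s_i=s_0+i\pi a_k/2$. At time $s_i$ the angle is $-\pi/2$ for even $i$ and $\pi/2$ for odd $i$. Let $N_k=\lfloor1/(\pi a_k)\rfloor-1$, so that $s_{2N_k}\le1$, and put
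\[
\psi_{k,\phi}=\sum_{i=0}^{2N_k-1}(-1)^i1_{[s_i,s_{i+1}]}.
\]
The times $s_i$ depend only on $\phi_k$, and the joint law of the other angles is invariant under translation. Therefore
\[
\int_{\T^\N}S_\phi\psi_{k,\phi}\,d\phi=2N_k(\Lambda_k^+-\Lambda_k^-).
\]

For fixed $\phi$, the functions $\psi_{k,\phi}$ are bounded by $1$, and their integrals over intervals are at most $\pi a_k$ in absolute value. So they form a weakly null sequence in $L_1$. By Lemma~\ref{l:ccp}, $\|uS_\phi\psi_{k,\phi}\|\to0$. These norms are at most $4$, so dominated convergence gives
\[
2N_k\|u(\Lambda_k^+-\Lambda_k^-)\|\to0.
\]
This contradicts \eqref{e:faces}, because $2N_ka_k\to2/\pi$.
\end{proof}

We now let $\eps$ vary.

\begin{prop}\label{p:refine}
For every $0<\eps<1$ there exists an $\eps$-edge. If $e$ is an $\eps$-edge of length $a$ and $0<\eps'<1$, then
\[
\dist\big(ue,u(\mathcal C_{\eps'})\big)\le3\eps a.
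\]
\end{prop}

\begin{proof}
By Proposition~\ref{p:zero}, the function $b$ vanishes for every value of the parameter. Apply Lemma~\ref{l:slots} with parameter $\eps'$ and the single vector $q=(a/m,\dots,a/m)\in\R^m$. For any state $\mu$, any $a>0$, any $m,n\in\N$ and any infinite $\LL$, it gives $B\in[\LL]^m$ with $\min B\ge n$ and
\begin{equation}\label{e:refine}
\dist(\mu*a\sigma_B-\mu,\mathcal C_{\eps'})\le2a/m.
\end{equation}
Since $\langle f,\mu*a\sigma_B-\mu\rangle=a$, the case $m=3$ shows that $\mathcal C_{\eps'}\ne\{0\}$. So edges exist for every value of the parameter.

If $e=\mu*a\sigma_A-\mu$ is an $\eps$-edge, use \eqref{e:refine} with the $m$ and $\LL$ from its definition and with $n>\max A$. Together with \eqref{e:good} and $m\ge1/\eps$, this gives the stated bound.
\end{proof}

\subsection{Proof of Theorem~\ref{t:negative}}

\begin{proof}[Proof of Theorem~\ref{t:negative}]
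The space $M$ is complete and separable, and $f$ is curve-flat by Proposition~\ref{p:flat}. Let $\widehat f=vu$ as in the statement. After rescaling we may assume that $\|u\|\le1$.

Put $\eps_k=2^{-k-2}/(1+\|v\|)$ for $k\ge1$. Let $\mathcal E_k\subset B_Z$ be the nonempty set of vectors $ue/a$, where $e$ is an $\eps_k$-edge of length $a$. For $\zeta\in\mathcal E_k$ we have $v\zeta=1_I/\lambda(I)$ for an interval $I$ of length at most $\eps_k$.

By Proposition~\ref{p:refine}, each $\zeta\in\mathcal E_k$ is within $4\eps_k$ of a nonnegative combination of elements of $\mathcal E_{k+1}$. Applying $v$ and integrating over $\R$, we see that the sum of the coefficients differs from $1$ by at most $4\eps_k\|v\|<1$. After normalizing the coefficients, $\zeta$ is within $2^{-k}$ of a convex combination of elements of $\mathcal E_{k+1}$.

Start from any element of $\mathcal E_1$ and use these convex combinations as transition probabilities. We get a probability space $(\Omega,\mathcal A,\PP)$, an increasing sequence of finite algebras $\mathcal A_k$ generating $\mathcal A$, and $\mathcal A_k$-measurable maps $\zeta_k:\Omega\to\mathcal E_k$ such that
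\begin{equation}\label{e:quasi}
\|\E(\zeta_{k+1}\mid\mathcal A_k)-\zeta_k\|\le2^{-k}.
\end{equation}
The limit $S\psi=\lim_k\E(\psi\zeta_k)$ exists whenever $\psi$ is measurable for some $\mathcal A_j$. By density it exists for all $\psi\in L_1(\PP)$, and it defines an operator $S:L_1(\PP)\to Z$ of norm at most $1$.

Write $v\zeta_k=1_{I_k}/\lambda(I_k)$. Applying $v$ to the difference in \eqref{e:quasi} and integrating over $I_k$ gives
\[
\PP(I_k\cap I_{k+1}=\emptyset)\le2^{-k}\|v\|.
\]
The lengths of the $I_k$ are summable. By the Borel-Cantelli lemma, the intervals $I_k$ therefore converge almost surely to a point $\vartheta\in\R$. Consequently,
\begin{equation}\label{e:push}
\int_\R g\cdot vS\psi\,d\lambda=\E\big(\psi\,g(\vartheta)\big)\qquad(g\in C_c(\R),\ \psi\in L_1(\PP)).
\end{equation}

Taking $\psi=1$ shows that the law of $\vartheta$ has density $\omega=vS1$. Put $F=\{\omega>0\}$ and define
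\[
J:L_1(F)\to Z,\qquad Jh=S\big((h/\omega)\circ\vartheta\big).
\]
Then $\|J\|\le1$, and $vJh=h$ by \eqref{e:push}. So $J(L_1(F))$ is a copy of $L_1$ on which $v$ is an isomorphism. It is the range of the projection $\zeta\mapsto J(1_F\cdot v\zeta)$.

Finally, $\widehat f$ is DP and RN by \cite[Theorem 1.1]{FJLPPQ}. If it factored through a space $Z$ with the Schur property or the RNP, the first factor would be DP or RN. Then $Z$ would contain $L_1$, which has neither property.
\end{proof}

\begin{remark}
The operator in Theorem~\ref{t:negative} is not a product of two operators each of which is DP or RN. It also satisfies condition (v) of Theorem~\ref{t:positive}. Thus conditions (vii) and (viii) are not determined by the compact subsets of $M$, in contrast with the DP and RN properties \cite[Propositions 3.6 and 4.4]{FJLPPQ}.
\end{remark}

Our two theorems do not identify the exact class of spaces on which (vii) and (viii) characterize curve-flatness. In particular, we leave the following case open.

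\begin{quest}
Does (i) imply (vii) or (viii) when $M$ is complete and $\sigma$-compact?
\end{quest}

\end{document}
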